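\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mc}{\mathcal}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\setlist[enumerate]{noitemsep, topsep=0pt}

\title{Extending Valuations on Arbitrary Computable Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the valuation of a computable valued field extends computably to every computable algebraic extension if and only if the Hensel irreducibility set of the field is computable. Harrison-Trainor proved this for fields algebraic over $\mathbb{Q}$; we need no hypothesis on the field or on the valuation. The same criterion holds for extensions of each finite transcendence degree, and fails for infinite transcendence degree. We also show that an oracle finds extensions of the valuation uniformly if and only if it computes the Hensel irreducibility set or has PA degree. Without uniformity this is false, and we characterize the valued fields for which almost every oracle finds extensions.
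\end{abstract}

\maketitle

\section{Introduction}

Rabin \cite{Rabin} showed that every computable field has a computable algebraic closure. It is more delicate to lift additional structure from the field to its closure. For embeddings and automorphisms, this problem was studied by Dorais, Hirst, and Shafer \cite{DHS} and by Harrison-Trainor, Melnikov, and Miller \cite{HMM}. For valuations, it was studied by Smith \cite{Smith} and by Harrison-Trainor \cite{HT}. In this article we solve the extension problem of \cite{HT} for all computable valued fields, and then ask which oracles help when there is no computable solution.

We write $\mc{O}_v$ for the ring of a valuation $v$ and $\mm_v$ for its maximal ideal, and we identify valuations with the same ring. A valued field $(K,v)$ is \textit{computable} if $K$ is a computable field and $\mc{O}_v$ is a computable set. A \textit{computable extension} of $K$ is a computable field $L$ together with a computable embedding $K \to L$. The image of $K$ is c.e., but it need not be computable.

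\begin{definition}
A \textit{Hensel polynomial} over $(K,v)$ is a polynomial
\[ f = x^n + a_{n-1}x^{n-1} + \cdots + a_0 \in \mc{O}_v[x], \qquad n \geq 1, \]
with $v(a_{n-1}) = 0$ and $v(a_i) > 0$ for all $i < n-1$. The \textit{Hensel irreducibility set} $H_K$ consists of the Hensel polynomials which are irreducible over $K$. Every Hensel polynomial $f$ has exactly one factor $f^*$ in $H_K$, and the \textit{Hensel degree function} is $d_K(f) = \deg f^*$.
\end{definition}

\noindent Thus $d_K(f)$ is the degree over $K$ of the root of $f$ which Hensel's lemma provides in the Henselization. The set $H_K$ was introduced in \cite{HT}, and it is Turing equivalent to $d_K$.

\subsection{Extending Valuations}

Smith \cite{Smith} proved that $v$ always extends computably to some computable algebraic closure of $K$. He also proved that one can prescribe the closure in advance when $K$ is Henselian, but not in general. The main result of \cite{HT} says that, for $K$ algebraic over $\QQ$, one can prescribe it exactly when $H_K$ is computable. We remove the hypothesis on $K$.

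\begin{theorem}\label{thm:main}
For every computable valued field $(K,v)$, the following are equivalent:
\begin{enumerate}
\item $v$ has a computable extension to every computable algebraic extension of $K$,
\item $H_K$ is computable.
\end{enumerate}
\end{theorem}

\noindent The field may have any characteristic, may be imperfect, and need not have a computable transcendence base. The valuation may have any rank, and may have defect. We also prove a version of the theorem for each normal extension of $K$ separately (Theorem \ref{thm:normal}).

The proof in \cite{HT} depends on the finitely generated subfields of $K$ being number fields. It lists the extensions of a valuation by means of the fundamental equality, and it uses splitting algorithms for these subfields, uniformly in their generators. Neither tool is available in general. We replace the first by compactness, and the second by finite permutation groups which approximate the Galois group. We keep two ideas from the earlier work: that a Hensel polynomial can single out one extension of a valuation \cite{HT}, and that a failed diagonalization yields a decision procedure \cite{HMM,HT}. The analogue of Theorem \ref{thm:main} for field embeddings is \cite[Theorem 1.1]{HMM}, which was proved by a Henkin construction.

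\subsection{Transcendental Extensions}

One may also drop the requirement that the extension be algebraic. The answer then depends only on whether its transcendence degree is finite.

\begin{theorem}\label{thm:trans}
Let $(K,v)$ be a computable valued field.
\begin{enumerate}
\item Fix $n \in \omega$. Then $v$ extends computably to every computable extension of transcendence degree $n$ if and only if $H_K$ is computable.
\item If $v$ is non-trivial, then $K$ has a computable purely transcendental extension $L$ such that the oracles which compute an extension of $v$ to $L$ are exactly those of PA degree.
\end{enumerate}
\end{theorem}

\noindent In particular, only the trivial valuation extends computably to all computable field extensions.

\subsection{Extending Valuations with an Oracle}

Two kinds of oracle can always extend $v$ to a computable algebraic extension: those which compute $H_K$, and those of PA degree. If we ask for a uniform procedure, there are no others.

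\begin{theorem}\label{thm:uniform}
For a computable valued field $(K,v)$ and a set $X \subseteq \omega$, the following are equivalent:
\begin{enumerate}
\item uniformly in an index for a computable algebraic extension $L$ of $K$, the oracle $X$ computes an extension of $v$ to $L$,
\item $H_K \leq_T X$ or $X$ has PA degree.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} assumes no uniformity, so one might expect that Theorem \ref{thm:uniform} does not need it either. Say that $X$ \textit{suffices} for $(K,v)$ if $v$ has an $X$-computable extension to each computable algebraic extension of $K$. It turns out that a random oracle may suffice even though $H_K$ is not computable, and we determine exactly when this happens.

\begin{definition}
The function $d_K$ has a \textit{computable approximation of finite variation} if there are uniformly computable functions $d_0,d_1,\ldots$ from the Hensel polynomials to the positive integers which converge pointwise to $d_K$ and satisfy
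\[ \sum_{s} \sup_f \bigl| \log d_{s+1}(f) - \log d_s(f) \bigr| < \infty. \]
\end{definition}

\noindent This is analogous to the condition which characterizes the weakly computable reals of Ambos-Spies, Weihrauch, and Zheng \cite{AWZ}.

\begin{theorem}\label{thm:random}
For a computable valued field $(K,v)$, the following are equivalent:
\begin{enumerate}
\item almost every oracle suffices for $(K,v)$,
\item for each computable algebraic extension $L$ of $K$, the oracles which compute an extension of $v$ to $L$ form a set of positive measure,
\item $d_K$ has a computable approximation of finite variation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:examples}
For every non-computable c.e.\ set $C$, there are two computable valued fields, algebraic over $\QQ$ and with Hensel irreducibility sets Turing equivalent to $C$, such that almost no oracle suffices for the first and almost every oracle suffices for the second.
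\end{theorem}

\noindent Almost every oracle neither computes $C$ \cite{Sacks} nor has PA degree \cite{JS}. So uniformity cannot be removed from Theorem \ref{thm:uniform}, even when $H_K \equiv_T \varnothing'$. Moreover, the class of oracles which suffice is not determined by the Turing degree of $H_K$.

\section{Preliminaries}

\subsection{Splitting algorithms}

A computable field $F$ has a \textit{splitting algorithm} if its \textit{splitting set}, the set of reducible polynomials in $F[x]$, is computable. In that case $H_F$ is computable for every computable valuation on $F$.

\begin{theorem}[Kronecker \cite{Kronecker}]\label{thm:kronecker}
Number fields have splitting algorithms, uniformly in their generators. If $F$ has a splitting algorithm, then so does the rational function field $F(t)$.
\end{theorem}

\begin{theorem}[Rabin \cite{Rabin}]\label{thm:rabin}
From a computable field $F$ one can effectively construct a computable extension which is an algebraic closure of $F$. The image of $F$ in any such extension is Turing equivalent to the splitting set of $F$.
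\end{theorem}

We identify $K$ with its image in a computable extension. If an element of the extension is known to lie in $K$, we can find its preimage by searching. A c.e.\ subfield of a computable field has a computable presentation for which the inclusion is computable. By a \textit{computable copy of $E$ over $K$} we mean a computable extension of $K$ which is isomorphic to $E$ over $K$, not necessarily computably.

\subsection{Valued fields}

If $u$ is a valuation on $L$ and $\sigma \in \Aut(L)$, then $\sigma u$ denotes the valuation with ring $\sigma(\mc{O}_u)$. Normal extensions are always algebraic, but may be inseparable.

\begin{theorem}[see Sections 3.1 and 3.2 of \cite{EP}]\label{thm:classical}
Let $(K,v)$ be a valued field and $L$ a field extension of $K$.
\begin{enumerate}
\item There is an extension of $v$ to $L$.
\item If $L/K$ is normal, then $\Aut(L/K)$ acts transitively on the extensions of $v$ to $L$.
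\item If $L/K$ is finite and $u$ extends $v$ to $L$, then some unit of $\mc{O}_u$ lies in $\mm_{u'}$ for every other extension $u'$ of $v$ to $L$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:hensel}
Let $f$ be a Hensel polynomial over $(K,v)$ which splits in an extension $L$.
\begin{enumerate}
\item Exactly one irreducible factor $f^*$ of $f$ over $K$ is a Hensel polynomial, and it occurs with multiplicity one. A monic factor of $f$ over $K$ is a Hensel polynomial if and only if $f^*$ divides it.
\item If $u$ extends $v$ to $L$, then exactly one root $\beta_u(f)$ of $f$ lies outside $\mm_u$. It is a simple root of $f^*$, and so $f^*$ is separable.
\item If $L/K$ is normal, then every root of $f^*$ is $\beta_u(f)$ for some extension $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
A monic polynomial over $\mc{O}_v$ is a Hensel polynomial exactly when its reduction has the form $x^{n-1}(x-c)$ with $c \neq 0$. Valuation rings are integrally closed, so the monic factors of $f$ over $K$ lie in $\mc{O}_v[x]$ and the roots of $f$ lie in $\mc{O}_u$. We obtain (1) and (2) by reducing the factorizations of $f$ over $K$ and over $L$. For (3), note that $\beta_{\sigma u}(f) = \sigma \beta_u(f)$ and that $\Aut(L/K)$ is transitive on the roots of $f^*$.
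\end{proof}

When the field in which $f$ splits is understood, we write $R(f)$ for the set of roots of $f$ and $A(f)$ for the set of roots of $f^*$. Then $|A(f)| = d_K(f)$, and $f$ is irreducible if and only if $A(f) = R(f)$.

The next lemma is a form of the classical description of decomposition fields; compare the proofs of \cite[Theorem 4.1.3]{EP} and of the main theorem of \cite{HT}.

\begin{lemma}\label{lem:generator}
Let $F/K$ be finite and normal. There is a Hensel polynomial $f$ over $K$, split in $F$, such that:
\begin{enumerate}
\item an extension $u$ of $v$ to $F$ is determined by $\beta_u(f)$,
\item for each Hensel polynomial $h$ over $K$ which splits in $F$, there is $q \in K[x]$ with $q(\beta_u(f)) = \beta_u(h)$ for all extensions $u$ of $v$ to $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an extension $u$, and let $\Delta$ be its stabilizer in $\Aut(F/K)$. Choose a unit $b$ of $\mc{O}_u$ which lies in the maximal ideals of all the other extensions. After replacing $b$ by a power, we may assume that it is separable over $K$. The element $\beta = \prod_{\sigma \in \Delta} \sigma b$ has the same properties, and it is fixed by $\Delta$. If $\tau \notin \Delta$, then $\beta \in \mm_{\tau^{-1}u}$, so $\tau\beta \in \mm_u$. Therefore $\Delta$ is exactly the stabilizer of $\beta$, and all of the other conjugates of $\beta$ lie in $\mm_u$. It follows that the minimal polynomial $f$ of $\beta$ is a Hensel polynomial.

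Every extension of $v$ to $F$ has the form $\tau u$. The root $\beta_{\tau u}(f) = \tau\beta$ determines the coset $\tau\Delta$, and hence $\tau u$. This gives (1). For (2), the element $\beta_u(h)$ is separable over $K$ and fixed by $\Delta$. By Galois theory in the maximal separable subextension of $F/K$, it equals $q(\beta)$ for some $q \in K[x]$. Applying $\tau$, we get $\beta_{\tau u}(h) = q(\beta_{\tau u}(f))$.
\end{proof}

\subsection{Computable valued fields}\label{sec:comp}

From now on $(K,v)$ is a computable valued field. Our definition is equivalent to asking for a computable value group and a computable valuation map; see \cite[Section 2.3]{HT}. The Hensel polynomials form a computable set. With oracle $H_K$ we can find $f^*$ by searching through the factors of $f$. With oracle $d_K$ we can find it by searching for a Hensel factor of degree $d_K(f)$. Hence $H_K \equiv_T d_K$.

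Let $L$ be a computable extension of $K$. We code a valuation $u$ on $L$ by the set $\mm_u \subseteq \omega$, which is Turing equivalent to $\mc{O}_u$, and we identify sets with their characteristic functions. Let $P_L \subseteq 2^\omega$ be the class of extensions of $v$ to $L$. A set $\mm$ with $0 \in \mm \subseteq L$ belongs to $P_L$ if and only if
\[ \mc{O} = \{0\} \cup \{a \in L^\times : a^{-1} \notin \mm\} \]
is a valuation ring of $L$ with $\mc{O} \cap K = \mc{O}_v$. So $P_L$ is a non-empty $\Pi^0_1$ class, uniformly in $L$. By compactness, we can enumerate the clopen sets which contain $P_L$.

A set has \textit{PA degree} if it computes a completion of Peano arithmetic. Such a set computes a member of each non-empty $\Pi^0_1$ subclass of $2^\omega$, uniformly in an index for the class. A total function $k$ is \textit{diagonally non-computable} if $k(e) \neq \varphi_e(e)$ whenever $\varphi_e(e)$ converges.

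\begin{theorem}[see \cite{Jockusch}]\label{thm:dnc}
Any set which computes a diagonally non-computable function with finite range has PA degree.
\end{theorem}

\section{Extending valuations}\label{sec:extending}

We first reduce the construction of a valuation to the choice of a coherent sequence of roots. No hypothesis on $H_K$ is needed for this step.

\begin{lemma}\label{lem:tower}
Let $L$ be a computable normal extension of $K$. Uniformly in $L$, we can compute Hensel polynomials $h_0,h_1,\ldots$ over $K$ which split in $L$, and polynomials $q_0,q_1,\ldots \in K[x]$, such that:
\begin{enumerate}
\item $q_i$ maps $A(h_{i+1})$ onto $A(h_i)$, with fibres of equal size,
\item from any sequence $(a_i)$ with $a_i \in A(h_i)$ and $q_i(a_{i+1}) = a_i$ for all $i$, we can uniformly compute an extension of $v$ to $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_0 = x-1$. Given $h_i$, search for a Hensel polynomial $h_{i+1}$ which splits in $L$, a polynomial $q_i \in K[x]$, and a map $\rho_i \colon R(h_{i+1}) \to \{0,1\}$ such that every $u \in P_L$ satisfies
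\begin{equation}\label{eq:tower}
a \in R(h_{i+1}) \setminus \mm_u \ \Longrightarrow\ q_i(a) \in R(h_i) \setminus \mm_u \ \text{ and } \ \mm_u(i) = \rho_i(a).
\end{equation}
Here $\mm_u(i)$ is the $i$th bit of $\mm_u$. Condition \eqref{eq:tower} involves only finitely many bits of $\mm_u$, so if it holds throughout $P_L$ we will eventually see this. The search succeeds by Lemma \ref{lem:generator}, applied to a finite normal subextension which contains $R(h_i)$ and the element of $L$ with code $i$, if there is one.

By \eqref{eq:tower} and Lemma \ref{lem:hensel}, $q_i$ maps $A(h_{i+1})$ into $A(h_i)$. This map commutes with $\Aut(L/K)$, which acts transitively on both sets. This proves (1).

Given $(a_i)$ as in (2), the closed sets $\{u \in P_L : a_i \notin \mm_u\}$ are non-empty by Lemma \ref{lem:hensel}, and they decrease by \eqref{eq:tower}. Any $u$ in their intersection satisfies $\mm_u(i) = \rho_i(a_{i+1})$ for all $i$.
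\end{proof}

To prove that extensions can be hard to find, we need a supply of computable copies. Fix a computable normal extension $E$ of $K$, and let $G = \Aut(E/K)$. Computably list, without repetition, the non-constant monic polynomials $p_0,p_1,\ldots \in K[x]$ which split in $E$. The finite sets
\[ Z_s = R(p_0) \cup \cdots \cup R(p_s) \]
have union $E$. Let $G_s$ be the group of permutations of $Z_s$ which preserve each of the sets $R(p_0),\ldots,R(p_s)$, as well as the relations $x+y=z$ and $xy=z$ on $Z_s$. We can compute $G_s$ from $s$. Elements of $G$, and of $G_t$ for $t \geq s$, restrict to elements of $G_s$.

Let $\mc{H}_s$ be the set of Hensel polynomials among $p_0,\ldots,p_s$. For $f \in \mc{H}_s$ the set $A(f)$ is a $G$-orbit, and we let $A_s(f) \subseteq R(f)$ be the $G_s$-orbit containing it.

\begin{lemma}\label{lem:orbits}
The finite set $A_s(f)$ can be computed from $s$ and $f \in \mc{H}_s$. We have $A_{s+1}(f) \subseteq A_s(f)$, and $A_s(f) = A(f)$ for all sufficiently large $s$.
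\end{lemma}
\begin{proof}
For a $G_s$-orbit $B \subseteq R(f)$, let $f_B = \prod_{b \in B}(x-b)^{m_b}$, where $m_b$ is the multiplicity of $b$ in $f$. Since $B$ is $G$-invariant, $f_B$ is the product, with multiplicities, of the monic irreducible factors of $f$ whose roots lie in $B$. So $f_B \in K[x]$, and we can find its coefficients in $K$. By Lemma \ref{lem:hensel}, $A_s(f)$ is the unique orbit $B$ for which $f_B$ is a Hensel polynomial. Thus we can compute it.

The inclusion holds because $G_{s+1}$ restricts into $G_s$. Finally, let $a \in A(f)$, and suppose that $b \in A_s(f)$ for all large $s$. By K\"onig's lemma, there is a permutation $\sigma$ of $E$ with $\sigma(a) = b$ whose restriction to each $Z_s$ is in $G_s$. It preserves addition and multiplication. It fixes each $c \in K$, because $x-c$ is on our list. So $\sigma \in G$ and $b \in A(f)$.
\end{proof}

We will build a copy of $E$ by relabelling $Z_s$ by an element of $G_s$ at stage $s$. The point of the next lemma is that the labels need not settle down, so every choice is allowed at every stage.

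\begin{lemma}\label{lem:twist}
Let $(g_s)$ be a computable sequence with $g_s \in G_s$. Extend $g_s$ by the identity on $E \setminus Z_s$, and let $\pi_0 = \mathrm{id}$ and $\pi_{s+1} = g_s\pi_s$. Uniformly in $(g_s)$, there is a computable copy $L$ of $E$ over $K$, with the same domain as $E$, such that for all $s$:
\begin{enumerate}
\item for $n \leq s$, the set of roots of $p_n$ in $L$ is $\pi_s^{-1}(R(p_n))$,
\item if $u \in P_L$ and $f \in \mc{H}_s$, then $\pi_s(\beta_u(f)) \in A_s(f)$.
\end{enumerate}
Here $R(p_n)$ and $A_s(f)$ are formed in $E$, and $\beta_u(f)$ is formed in $L$.
\end{lemma}
\begin{proof}
Every $g_t$ preserves every $Z_s$: for $t \geq s$ this follows from the definition of $G_t$, and for $t<s$ the support of $g_t$ is contained in $Z_s$. So every $\pi_t$ permutes every $Z_s$. By K\"onig's lemma, there is a permutation $\pi$ of $E$ which, on each $Z_s$, agrees with infinitely many $\pi_t$. For $t > s$, the permutation $\pi_t\pi_s^{-1} = g_{t-1}\cdots g_s$ restricts to an element of $G_s$. Hence for each $s$ there is $\gamma_s \in G_s$ with
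\[ \pi = \gamma_s\pi_s \quad \text{on } Z_s. \]
Give $L$ the field operations which make $\pi \colon L \to E$ an isomorphism, and embed $K$ in $L$ by $\pi^{-1}$.

Although $\pi$ may not be computable, $L$ is. Indeed, for $a,b,c \in Z_s$, we have $a+b=c$ in $L$ if and only if $\pi_s(a)+\pi_s(b) = \pi_s(c)$ in $E$, and likewise for products. So the operations of $L$ are total functions with computable graphs. Statement (1) holds because $\gamma_s$ preserves $R(p_n)$. Applied to the polynomials $x-c$, it shows that the embedding of $K$ is computable. For (2), we have $\pi(\beta_u(f)) \in A(f) \subseteq A_s(f)$, and $\gamma_s$ preserves $A_s(f)$.
\end{proof}

We now construct one copy of $E$ which will serve both here and in Section \ref{sec:oracles}. At each stage we use the relabelling which defeats the largest measure of oracles, in the spirit of the majority arguments of \cite{Sacks,JS}.

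Let $\mu$ be the fair-coin measure on $2^\omega$. Let $\Phi$ be a universal Turing functional, with $\Phi^{0^e1X} = \Phi_e^X$. For $a \in \omega$, let $V_s(a)$ be the clopen set of oracles $X$ such that $\Phi^X(a)$ halts within $s$ steps with output $0$. These oracles assert that $a$ lies outside the maximal ideal.

\begin{lemma}\label{lem:hard}
There are a computable copy $L$ of $E$ over $K$ and a computable sequence of clopen sets $D_0 \subseteq D_1 \subseteq \cdots$ with the following properties. Write $\epsilon_s = \mu(D_{s+1} \setminus D_s)$, and let $W_s(f)$ be the union of the sets $V_s(a)$ over the roots $a$ of $f$ in $L$.
\begin{enumerate}
\item If $\Phi^X \in P_L$, then $X \notin \bigcup_s D_s$.
\item If $f \in \mc{H}_s$ and $A_{s+1}(f) \neq A_s(f)$, then $\epsilon_s \geq \mu(V_s(a) \setminus D_s)$ for every root $a$ of $f$ in $L$.
\item If $f \in \mc{H}_s$, then
\[ \epsilon_s \geq \left(1 - \frac{|A_{s+1}(f)|}{|A_s(f)|}\right)\mu(W_s(f) \setminus D_s). \]
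\end{enumerate}
\end{lemma}

\noindent Note that $\sum_s \epsilon_s \leq 1$.

\begin{proof}
We define a sequence $(g_s)$, and take $L$ to be the copy given by Lemma \ref{lem:twist}.

\medskip
\noindent\textit{Construction.}
\medskip

Let $D_0 = \varnothing$. At stage $s$ we know $D_s$ and $\pi_s$. For $g \in G_s$, put
\[ B_s(g) = \bigcup \bigl\{ V_s(a) : f \in \mc{H}_s,\ a \in \pi_s^{-1}(R(f)),\ g\pi_s(a) \notin A_{s+1}(f) \bigr\}. \]
This is a clopen set which we can compute, by Lemma \ref{lem:orbits}. Let $g_s$ be the first element of $G_s$ which maximizes $\mu(B_s(g) \setminus D_s)$, and let $D_{s+1} = D_s \cup B_s(g_s)$.

\medskip
\noindent\textit{End construction.}
\medskip

Suppose that $\Phi^X = \mm_u$ with $u \in P_L$, and that $X \in B_s(g_s)$ on account of $f$ and $a$. Then $a$ is a root of $f$ in $L$ outside $\mm_u$, so $a = \beta_u(f)$. But $\pi_{s+1}(a) \notin A_{s+1}(f)$, which contradicts Lemma \ref{lem:twist}. This proves (1).

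Now let $f \in \mc{H}_s$ and $\theta = 1 - |A_{s+1}(f)|/|A_s(f)|$. Let $a$ be a root of $f$ in $L$, and choose $g \in G_s$ uniformly at random. If $\pi_s(a) \in A_s(f)$, then $g\pi_s(a)$ is uniformly distributed on $A_s(f)$. Otherwise $g\pi_s(a)$ is never in $A_s(f)$. In both cases, $V_s(a) \subseteq B_s(g)$ with probability at least $\theta$. If $\theta > 0$, this inclusion holds for some $g$, and (2) follows from the choice of $g_s$. Moreover, each $X \in W_s(f)$ lies in $B_s(g)$ with probability at least $\theta$. So the average of $\mu(B_s(g) \setminus D_s)$ is at least $\theta\,\mu(W_s(f) \setminus D_s)$, which gives (3).
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:normal}
Let $(K,v)$ be a computable valued field and $E$ a computable normal extension of $K$. The following are equivalent:
\begin{enumerate}
\item $v$ has a computable extension to every computable copy of $E$ over $K$,
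\item there is an algorithm which computes $d_K(f)$ for every Hensel polynomial $f$ that splits in $E$.
\end{enumerate}
Moreover, any oracle which computes $d_K$ on these polynomials computes an extension of $v$ to each computable copy, uniformly in an index for the copy.
\end{theorem}
\begin{proof}
(2)$\Rightarrow$(1). Apply Lemma \ref{lem:tower} to the given copy. From $d_K(h_i)$ we find $h_i^*$, and hence $A(h_i)$. Choose $a_0 \in A(h_0)$, and then successively choose $a_{i+1} \in A(h_{i+1})$ with $q_i(a_{i+1}) = a_i$. This sequence computes an extension of $v$. The argument is uniform and works with any oracle, so it also proves the last assertion.

(1)$\Rightarrow$(2). Let $L$ be the copy from Lemma \ref{lem:hard}, and let $u \in P_L$ be computable. Choose $e$ such that $\Phi_e^X = \mm_u$ for all $X$, and let $U$ be the set of oracles beginning with $0^e1$. Then $U$ is disjoint from every $D_s$. Fix $s_0$ such that $\epsilon_s < \mu(U)$ for all $s \geq s_0$.

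Given a Hensel polynomial $f$ which splits in $E$, compute $a = \beta_u(f)$. Search for $t \geq s_0$ such that $f \in \mc{H}_t$ and $U \subseteq V_t(a)$; there is one by compactness. For every $s \geq t$, we have $\mu(V_s(a) \setminus D_s) \geq \mu(U) > \epsilon_s$, and so $A_{s+1}(f) = A_s(f)$ by Lemma \ref{lem:hard}(2). By Lemma \ref{lem:orbits}, $d_K(f) = |A_t(f)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:normal} to a computable algebraic closure $E$ of $K$, and recall that $d_K \equiv_T H_K$. By Theorem \ref{thm:rabin}, every computable algebraic extension $L$ of $K$ embeds computably, and uniformly, in a computable copy of $E$ over $K$. A computable extension of $v$ to that copy restricts to one on $L$.
\end{proof}

\section{Transcendental extensions}

For finite transcendence degree we apply Theorem \ref{thm:main} twice, the second time to a function field. For infinite transcendence degree, we use the fact that an element which has so far looked transcendental can still be made equal to an element of $K$.

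\begin{proof}[Proof of Theorem \ref{thm:trans}]
(1) Suppose that $H_K$ is computable. Let $L$ be a computable extension with transcendence base $t_1,\ldots,t_n$ over $K$, and let $M$ be a computable algebraic closure of $L$. The elements of $M$ which are algebraic over $K$ form a c.e.\ subfield $F$. By Theorem \ref{thm:main}, $v$ extends computably to a computable presentation of $F$. Extend it to $F' = F(t_1,\ldots,t_n)$ by the Gauss valuation, which gives a polynomial the least of the values of its coefficients. This valuation is computable. Since $F$ is algebraically closed, it has a splitting algorithm, and hence so does $F'$. Thus $H_{F'}$ is computable. By Theorem \ref{thm:main} the valuation extends computably to $M$, and we restrict it to $L$.

If $H_K$ is not computable, take a computable algebraic extension $L$ to which $v$ does not extend computably. Then $v$ does not extend computably to the rational function field $L(t_1,\ldots,t_n)$ either.

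(2) Computably list, without repetition, the numbers $e_0,e_1,\ldots$ for which $\varphi_e(e)$ converges to $0$ or $1$. Let $Q_0,Q_1,\ldots$ list $K[x_0,x_1,\ldots]$. At stage $s$ we substitute an element $c_s \in K$ for $x_{e_s}$. We require $v(c_s) > 0$ if $\varphi_{e_s}(e_s) = 0$, and $v(c_s) < 0$ otherwise. We also require that each of $Q_0,\ldots,Q_s$ which is non-zero after the earlier substitutions remains non-zero. As $v$ is non-trivial, infinitely many elements meet the first requirement. Only finitely many violate the second, so we can find $c_s$.

Together, the substitutions define a $K$-algebra homomorphism from $K[x_0,x_1,\ldots]$ onto the polynomial ring in the remaining variables. Its kernel $I$ is computable, because $Q_s \in I$ if and only if $Q_s$ vanishes after the substitutions made before stage $s$. So the fraction field $L$ of $K[x_0,x_1,\ldots]/I$ is a computable purely transcendental extension of $K$.

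Given $u \in P_L$, let $k(e) = 1$ if the image of $x_e$ lies in $\mm_u$, and $k(e) = 0$ otherwise. Then $k$ is diagonally non-computable, so every oracle which computes $u$ has PA degree. Conversely, every oracle of PA degree computes a member of $P_L$.
\end{proof}

\section{Extending valuations with an oracle}\label{sec:oracles}

As in the proof of Theorem \ref{thm:main}, it is enough to consider extensions which are algebraic closures of $K$. In this section we use the notation of Section \ref{sec:extending} with $E$ a computable algebraic closure.

\subsection{Uniform procedures}

A uniform procedure has to handle infinitely many copies at once, so we can use many copies to test a single polynomial.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
(2)$\Rightarrow$(1). If $H_K \leq_T X$, use the last assertion of Theorem \ref{thm:normal}. If $X$ has PA degree, use the fact that $P_L$ is a non-empty $\Pi^0_1$ class uniformly in $L$.

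(1)$\Rightarrow$(2). Say that a Hensel polynomial $f$ \textit{breaks at stage $s$} if $f \in \mc{H}_s$ and $A_s(f) = R(f) \neq A_{s+1}(f)$. This is decidable, and it happens for at most one $s$. For each $f$ and each $e \in \omega$, define a sequence $(g_s)$ as follows. If $f$ breaks at stage $s$ and $\varphi_e(e)$ converges within $s$ steps to an element $a$ of $R(f)$, choose $g_s \in G_s$ with $g_s(a) \notin A_{s+1}(f)$. This is possible since $G_s$ is transitive on $R(f)$. In all other cases, let $g_s$ be the identity.

Let $L_{f,e}$ be the copy given by Lemma \ref{lem:twist}. The set of roots of $f$ in $L_{f,e}$ is $R(f)$. Uniformly in $f$ and $e$, the oracle $X$ computes an extension $u$ of $v$ to $L_{f,e}$, and hence computes
\[ k_f(e) = \beta_u(f) \in R(f). \]
If one of the functions $k_f$ is diagonally non-computable, then $X$ has PA degree by Theorem \ref{thm:dnc}.

Suppose that none of them is. Given $f$, we use $X$ to find $e$ and $t$ such that $f \in \mc{H}_t$ and $\varphi_e(e)$ converges to $k_f(e)$ within $t$ steps. If $f$ broke at a stage $s \geq t$, then in the construction of $L_{f,e}$ we would have
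\[ \pi_{s+1}(k_f(e)) = g_s(k_f(e)) \notin A_{s+1}(f), \]
contrary to Lemma \ref{lem:twist}. So $A(f) = R(f)$ if and only if $A_t(f) = R(f)$. This decides whether $f \in H_K$.
\end{proof}

\subsection{Random oracles}

Johnson \cite{Johnson} uses Haar-random automorphisms to choose extensions of valuations, and Calvert, Harizanov, and Shlapentokh \cite{CHS} study algorithmic randomness in Galois groups. In our setting only the approximations $G_s$ are available, and a random choice made at one stage may be refuted later. Finite variation is the condition under which this risk is summable.

\begin{proof}[Proof of Theorem \ref{thm:random}]
(1)$\Rightarrow$(2) is immediate.

(2)$\Rightarrow$(3). Let $L$ be the copy from Lemma \ref{lem:hard}. There are only countably many Turing functionals, so $Y = \{X : \Phi^X \in P_L\}$ has positive measure. Fix a rational $\delta > 0$ with $\mu(Y) > 2\delta$, and fix $s_0$ with $\sum_{s \geq s_0} \epsilon_s < \delta/2$.

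For each Hensel polynomial $f$, the set $Y$ is contained in $\bigcup_t W_t(f)$ and is disjoint from $D_{s_0}$. So we can compute a stage $t = t(f) \geq s_0$ such that $f \in \mc{H}_t$ and $\mu(W_t(f) \setminus D_{s_0}) > 2\delta$. For all $s \geq t(f)$ we then have $\mu(W_s(f) \setminus D_s) > \delta$, and Lemma \ref{lem:hard}(3) gives
\[ 1 \geq \frac{|A_{s+1}(f)|}{|A_s(f)|} \geq 1 - \frac{\epsilon_s}{\delta} > \frac12. \]
Put $d_s(f) = |A_{\max(s,t(f))}(f)|$. These functions are uniformly computable and converge to $d_K$. Since $-\log(1-x) \leq 2x$ for $0 \leq x \leq 1/2$, we have
\[ |\log d_{s+1}(f) - \log d_s(f)| \leq 2\epsilon_s/\delta \]
for all $f$ and $s$. The right-hand side is summable.

(3)$\Rightarrow$(1). Let $(d_s)$ be a computable approximation with total variation $T < \infty$. Let $E$ be any computable algebraic closure of $K$. Form the sets $A_s(f)$ in $E$, and apply Lemma \ref{lem:tower} to $E$. Compute stages $s_0 < s_1 < \cdots$ such that, for each $j$:
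\begin{enumerate}[label=(\alph*)]
\item for $i \leq j$, we have $h_i \in \mc{H}_{s_j}$ and $|A_{s_j}(h_i)| = d_{s_j}(h_i)$,
\item for $i < j$, the polynomial $q_i$ maps $A_{s_j}(h_{i+1})$ onto $A_{s_j}(h_i)$, with fibres of equal size.
\end{enumerate}
These conditions are decidable, and by Lemmas \ref{lem:tower} and \ref{lem:orbits} they hold for every sufficiently large choice of $s_j$.

Consider the following random procedure. Choose $a_0$ uniformly from $A_{s_0}(h_0)$. Suppose that $a_i \in A_{s_i}(h_i)$ has been chosen. If $a_i \notin A_{s_{i+1}}(h_i)$, the procedure fails. Otherwise, choose $a_{i+1}$ uniformly among the elements of $A_{s_{i+1}}(h_{i+1})$ which $q_i$ maps to $a_i$. The choices can be made from the bits of an oracle by rejection sampling, which terminates almost surely.

By (b) and induction, conditional on $a_i$ being chosen, it is uniformly distributed on $A_{s_i}(h_i)$. So by (a), the probability that the procedure never fails is
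\[ \prod_i \frac{|A_{s_{i+1}}(h_i)|}{|A_{s_i}(h_i)|} = \prod_i \ \prod_{s_i \leq s < s_{i+1}} \frac{d_{s+1}(h_i)}{d_s(h_i)} \geq \exp(-T) > 0. \]
Suppose that it never fails. For $j > i$, the element $a_i$ is the image of $a_j \in A_{s_j}(h_j)$ under $q_i \circ \cdots \circ q_{j-1}$, so $a_i \in A_{s_j}(h_i)$ by (b). Letting $j$ grow, we get $a_i \in A(h_i)$. By Lemma \ref{lem:tower}, the sequence $(a_i)$ computes an extension of $v$ to $E$.

Thus the set of oracles which compute such an extension has positive measure. It is invariant under finite changes, so it has measure one by Kolmogorov's zero-one law. As $K$ has only countably many computable algebraic closures, (1) follows.
\end{proof}

\subsection{Two examples}

Both fields in Theorem \ref{thm:examples} are obtained by adjoining a root of a Hensel polynomial $f_n$ when $n$ enters $C$. In the first field this halves $d_K(f_n)$. In the second it changes every value of $d_K$ by a factor close to $1$.

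\begin{proof}[Proof of Theorem \ref{thm:examples}]
Fix a computable algebraic closure $\overline{\QQ}$ with a computable extension $w$ of the $2$-adic valuation, normalized so that $w(2) = 1$. Let $r_0,r_1,\ldots$ be a computable sequence of pairwise coprime positive integers, to be specified later. Define
\[ f_n = x^{r_n+1} + \ell_n x^{r_n} + 2\ell_n, \]
where $\ell_n$ is the least odd prime which exceeds $\ell_0,\ldots,\ell_{n-1}$ and does not divide the discriminants of $f_0,\ldots,f_{n-1}$. Each $f_n$ is a Hensel polynomial. Compute a root $\alpha_n$ of $f_n$ with $w(\alpha_n) > 0$. From $\alpha_n^{r_n}(\alpha_n + \ell_n) = -2\ell_n$ we get $w(\alpha_n) = 1/r_n$. Let
\[ K = \QQ(\alpha_n : n \in C), \]
with the valuation induced by $w$. As a c.e.\ subfield of $\overline{\QQ}$, it can be presented as a computable valued field.

Let $F_n = \QQ(\alpha_0,\ldots,\alpha_{n-1})$. The prime $\ell_n$ is unramified in $F_n$, so $f_n$ is an Eisenstein polynomial at every prime of $F_n$ above $\ell_n$. Thus $F_{n+1}/F_n$ has degree $r_n+1$ and is totally ramified at those primes. In particular, the finite products $\prod_n \alpha_n^{i_n}$ with $0 \leq i_n \leq r_n$ are linearly independent over $\QQ$.

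\begin{claim}
$H_K \equiv_T C$.
\end{claim}
\begin{proof}
By linear independence, $f_n \in H_K$ if and only if $n \notin C$. So $C \leq_T H_K$.

For the converse, by Theorem \ref{thm:rabin} it is enough to decide, with oracle $C$, whether a given algebraic integer $a$ lies in $K$. If $a \in F_{n+1} \setminus F_n$, then $\ell_n$ ramifies in $F_n(a)$, and hence in $\QQ(a)$. It therefore divides the discriminant of the minimal polynomial of $a$. So we can compute $m$ such that $a \in K$ if and only if $a \in K \cap F_m$. By linear independence, $K \cap F_m = \QQ(\alpha_n : n \in C,\ n < m)$. With oracle $C$ we find these generators, and then we decide membership by Theorem \ref{thm:kronecker}.
\end{proof}

For the first field, let $r_n = 1$ for all $n$. Then $d_K(f_n)$ is $1$ if $n \in C$ and $2$ if $n \notin C$. If $(d_s)$ were a computable approximation of finite variation, then $\log d_s$ would converge uniformly to $\log d_K$. A single $d_s$ with error less than $\frac12\log 2$ would then compute $C$. So by Theorem \ref{thm:random}, there is a computable algebraic extension to which almost no oracle extends the valuation.

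For the second field, let $r_n$ be the Fermat number $2^{2^n}+1$. Enumerate $C$ without repetition as $n_0,n_1,\ldots$, and let $K_s = \QQ(\alpha_{n_i} : i < s)$. Given a Hensel polynomial $f$ over $K$, compute $\beta = \beta_w(f)$ and a stage $t(f)$ with $f \in K_{t(f)}[x]$. Put
\[ d_s(f) = [K_{s'}(\beta) : K_{s'}], \qquad \text{where } s' = \max(s,t(f)). \]
These functions are uniformly computable, and $d_s(f)$ converges to $[K(\beta):K] = d_K(f)$.

Let $s \geq t(f)$ and $n = n_s$. Embed $(\overline{\QQ},w)$ in an algebraic closure of $\QQ_2$. By Hensel's lemma each $f_m$ has its unit root in $\QQ_2$, so $\alpha_m$ has degree at most $r_m$ over $\QQ_2$. The degree is exactly $r_m$, since $w(\alpha_m) = 1/r_m$. As the $r_m$ are pairwise coprime, $\alpha_n$ still has degree $r_n$ over the complete field $\QQ_2K_s$. That field contains $\beta$, again by Hensel's lemma. Hence $[K_{s+1}(\beta) : K_s(\beta)] \geq r_n$, and
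\[ 1 \geq \frac{d_{s+1}(f)}{d_s(f)} = \frac{[K_{s+1}(\beta) : K_s(\beta)]}{[K_{s+1} : K_s]} \geq \frac{r_n}{r_n+1}. \]
For $s < t(f)$ the ratio is $1$. The total variation is therefore at most $\sum_n \log(1 + 1/r_n) < \infty$. By Theorem \ref{thm:random}, almost every oracle suffices for $K$.
\end{proof}

\end{document}
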